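# A short proof of the Böckenhauer–Evans–Kawahigashi theorem on chiral fusion algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckenhauer, Evans and Kawahigashi proved that the chiral fusion algebras of a non-degenerately braided subfactor are sums of matrix algebras whose sizes are the chiral branching coefficients. We deduce this from one orthogonality relation and the inequalities of Bessel and Cauchy–Schwarz. The same argument gives the non-degeneracy of the ambichiral braiding, the global index formula and the exponents of the fusion graphs.

## 1. The theorem

A *system* $\mathcal F$ is a set of endomorphisms $a$ of a type III factor, each of finite statistical dimension $d_a$. It contains $\mathrm{id}$ and is closed under products, conjugates, finite direct sums and summands. Its irreducibles have a finite set of representatives $\operatorname{Irr}\mathcal F\ni\mathrm{id}$. Write $K(\mathcal F)$ for its complex fusion algebra, and put $w_{\mathcal F}=\sum_{a\in\operatorname{Irr}\mathcal F}d_a^2$ and $\langle a,b\rangle=\dim\operatorname{Hom}(a,b)$.

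Our hypotheses are those of [BEK2]. Let $\iota:N\hookrightarrow M$ be a type III subfactor of finite index. Let $\mathcal C$ be a system on $N$ that contains $\theta=\bar\iota\iota$ and has a unitary braiding $\varepsilon$. We assume that $\varepsilon$ is *non-degenerate*: if $\lambda\in\operatorname{Irr}\mathcal C$ and $\varepsilon(\lambda,\nu)\varepsilon(\nu,\lambda)=1$ for all $\nu$, then $\lambda=\mathrm{id}$. Chiral locality is not assumed.

Put $\varepsilon^+=\varepsilon$ and $\varepsilon^-(\lambda,\mu)=\varepsilon(\mu,\lambda)^*$. The induced endomorphisms $\alpha^\pm_\lambda$ of $M$ are defined [LRe] by
$$\bar\iota\,\alpha^\pm_\lambda=\operatorname{Ad}\varepsilon^\pm(\lambda,\theta)\circ\lambda\bar\iota .$$
The $\iota\lambda\bar\iota$ generate a system $\mathcal D$, and the $\alpha^\pm_\lambda$ generate the *chiral* subsystems $\mathcal D^\pm$. The *ambichiral* system $\mathcal D^0=\mathcal D^+\cap\mathcal D^-$ inherits a braiding, recalled in §5 and also written $\varepsilon$. Let $\mathcal M$ be a set of representatives of the irreducible summands of the $\iota\lambda$.

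Abbreviate $K=K(\mathcal D)$, $K^\pm=K(\mathcal D^\pm)$, $w=w_{\mathcal C}$, $w_\pm=w_{\mathcal D^\pm}$ and $w_0=w_{\mathcal D^0}$. As labels, $\lambda,\mu,\nu,\rho$ run over $\operatorname{Irr}\mathcal C$, and $\sigma,\tau$ run over $\operatorname{Irr}\mathcal D^0$. Put
$$b^\pm_{\tau\lambda}=\langle\tau,\alpha^\pm_\lambda\rangle,\qquad Z_{\lambda\mu}=\langle\alpha^+_\lambda,\alpha^-_\mu\rangle=\sum_\tau b^+_{\tau\lambda}b^-_{\tau\mu}.$$
For $x,z$ both in $\operatorname{Irr}\mathcal C$ or both in $\operatorname{Irr}\mathcal D^0$, the *statistics character* is the scalar
$$\chi_x(z)=d_z\,\phi_z\big(\varepsilon(x,z)\varepsilon(z,x)\big)^*,$$
where $\phi_z$ is the standard left inverse.

**Theorem.**

**(a)** *There are $*$-isomorphisms*
$$K^\pm\cong\bigoplus_{\tau,\lambda}\operatorname{Mat}(b^\pm_{\tau\lambda}),\qquad K\cong\bigoplus_{\lambda,\mu}\operatorname{Mat}(Z_{\lambda\mu}).$$
*Thus the block units $q^\pm_{\tau\lambda}\in K^\pm$ are orthogonal projections with sum $1$. Each vanishes exactly when $b^\pm_{\tau\lambda}=0$, and is minimal central otherwise.*

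*The rows and columns of the block $(\lambda,\mu)$ of $K$ are indexed by triples $(\tau,i,k)$ with $1\le i\le b^+_{\tau\lambda}$ and $1\le k\le b^-_{\tau\mu}$. Its matrix units $E^{jl}_{\tau\lambda\mu;ik}$, in position $((\tau,i,k),(\tau,j,l))$, satisfy the completeness relation $\sum_{\tau,\lambda,\mu,i,k}E^{ik}_{\tau\lambda\mu;ik}=1$. The matrix units of $K^+$ and $K^-$ are respectively*
$$\sum_{\mu,k}E^{jk}_{\tau\lambda\mu;ik}\qquad\text{and}\qquad\sum_{\lambda,i}E^{il}_{\tau\lambda\mu;ik}.$$

**(b)** *The braiding on $\mathcal D^0$ is non-degenerate, $w_+=w_-$, and $w_0=w_+^2/w$.*

**(c)** *The following multiplication operators have the listed spectra. Multiplicities add when eigenvalues coincide.*

| operator | acting on | eigenvalues | multiplicities |
|---|---|---|---|
| $\sigma\alpha^\pm_\nu$ | $K^\pm$ | $\chi_\tau(\sigma)\chi_\lambda(\nu)$ | $(b^\pm_{\tau\lambda})^2$ |
| $\alpha^+_\nu\alpha^-_\rho$ | $K$ | $\chi_\lambda(\nu)\chi_\mu(\rho)$ | $Z_{\lambda\mu}^2$ |
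| $\alpha^\pm_\nu$ | $\mathbb C\mathcal M$ | $\chi_\lambda(\nu)$ | $Z_{\lambda\lambda}$ |

Part (a) contains the main result of [BEK2], Theorem 4.11. It is stated there in an isomorphic copy of $K$; §8 gives the dictionary. Parts (b) and (c) are Theorems 4.2 and 4.16 there.

## 2. Earlier proofs, and what is new

The original proof works in Ocneanu's double triangle algebra and uses more than thirty diagrams. It takes as input the decomposition of $K$ from [BEK1, Theorem 6.8].

The shortest later route that I know to the chiral decomposition combines two structure theorems.

1. The Drinfeld centre of $\mathcal D^+$ is $\mathcal C\boxtimes(\mathcal D^0)^{\mathrm{rev}}$. See [BEK3], and [DMNO, Corollary 3.30] for étale algebras.
2. The irreducible representations of a fusion algebra correspond to the simple objects of the centre that contain the unit, and their dimensions are the multiplicities of the unit. See Ostrik [O, Theorem 2.13], and also [I, S].

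The first requires the global dimension of the centre [I, M]. Ostrik's proof of the second uses modularity of the centre, the induction functor, and $S$-invariance of the induced unit.

There are other proofs of parts of the theorem. Böckenhauer and Evans derive the index formula from Perron–Frobenius theory and modular invariance [BE2, Proposition 3.1]. Fuchs, Runkel and Schweigert treat $K$ [FRS]. Dong, Ng, Ren and Xu treat the blocks with $\tau=\mathrm{id}$ in the local case, using generalized Frobenius–Schur indicators [DNRX]. King and Hardiman treat $\mathbb C\mathcal M$ through the tube category [KH]. The categorical proofs also cover non-unitary settings, whereas ours uses positivity.

**What is new is the proof of completeness**, that is, the proof that no representation has been missed. We consider the three families of representations
$$\operatorname{Hom}(\alpha^+_\lambda,\tau),\qquad\operatorname{Hom}(\tau,\alpha^-_\mu),\qquad\operatorname{Hom}(\alpha^+_\lambda,\alpha^-_\mu).$$
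Bessel's inequality attaches to them numbers $B_+,B_-,B\le1$, with equality implying completeness. Counting gives $B^2=B_+B_-$, and Cauchy–Schwarz gives $B\ge1$. So all three families are complete at once.

This removes both structure theorems from the argument. It also needs no tube or double triangle algebra, Verlinde formula, invertibility of the $S$-matrix, modular invariance of $Z$, or generating property of $\alpha$-induction.

The individual ingredients have precedents, and are proved below.

- The loop action appears in [FRS, NY, DNRX]. Its orthogonality relation, which we obtain by Schur's averaging argument, is known in tube algebra form [I].
- The half-braidings come from [BE1, BEK1, BEK3], and their intertwiners are computed in [BEK3].
- The Perron–Frobenius step (11) is the idea of [BEK2, Proposition 3.1].
- The bound $B\ge1$ is an instance of the product inequality for fusion subcategories; compare [G, §3].

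## 3. Standard facts

We use the elementary calculus of morphisms of finite dimension between factors [LRo]. Here $\operatorname{Hom}(a,b)=\{t: ta(m)=b(m)t\text{ for all }m\}$. Standard left inverses are positive and unital, and satisfy
$$\phi_a\big(a(m)\,n\,a(m')\big)=m\phi_a(n)m',\qquad\phi_{ab}=\phi_b\phi_a,\qquad d_a\phi_a(n)=\sum_i d_{a_i}\phi_{a_i}(s_i^*ns_i),\tag{1}$$
where the isometries $s_i$ exhibit $a$ as $\bigoplus a_i$.

On $\operatorname{Hom}(a,b)$ we use the inner product
$$(s|t)=\phi_a(s^*t)=\frac{d_b}{d_a}\phi_b(ts^*)=\bar r_a^*s^*t\,\bar r_a,\tag{2}$$
where $\bar r_a\in\operatorname{Hom}(\mathrm{id},a\bar a)$ is a standard isometry.

Give $K(\mathcal F)$ the inner product $\langle\cdot,\cdot\rangle$, antilinear in the first variable, with orthonormal basis $\operatorname{Irr}\mathcal F$. Its involution is $a^*=\bar a$. Frobenius reciprocity reads $\langle fg,h\rangle=\langle g,f^*h\rangle=\langle f,hg^*\rangle$. It shows that
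$$\omega_{\mathcal F}=w_{\mathcal F}^{-1}\sum_{a\in\operatorname{Irr}\mathcal F}d_a\,a$$
satisfies $a\omega_{\mathcal F}=\omega_{\mathcal F}a=d_a\omega_{\mathcal F}$. So $\omega_{\mathcal F}$ is a projection with $d(\omega_{\mathcal F})=1$, where $d$ is extended linearly.

About $\alpha$-induction we assume only these direct consequences of its definition (see [BEK3, §2.1]), valid for all $\lambda,\mu\in\mathcal C$:
$$\alpha^\pm_\lambda\iota=\iota\lambda,\qquad d(\alpha^\pm_\lambda)=d_\lambda,\qquad\alpha^\pm_{\lambda\mu}=\alpha^\pm_\lambda\alpha^\pm_\mu,\qquad\operatorname{Hom}(\lambda,\mu)\subset\operatorname{Hom}(\alpha^\pm_\lambda,\alpha^\pm_\mu).$$
In particular, standard isometries for $\lambda$ are standard for $\alpha^\pm_\lambda$, so $\phi_{\alpha^\pm_\lambda}$ extends $\phi_\lambda$.

## 4. Bessel's inequality for a fusion algebra

Fix a system $\mathcal F$. A *half-braiding* over $\mathcal F$ on an endomorphism $X$ of finite dimension consists of unitaries $e_X(a)\in\operatorname{Hom}(Xa,aX)$, for $a\in\mathcal F$, that are natural and multiplicative:
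$$t\,e_X(a)=e_X(b)X(t)\quad(t\in\operatorname{Hom}(a,b)),\qquad e_X(ab)=a(e_X(b))\,e_X(a).\tag{3}$$
We give $\mathrm{id}$ the half-braiding $1$, and a product $XY$ the half-braiding $e_X(a)X(e_Y(a))$.

An intertwiner $T\in\operatorname{Hom}(X,Y)$ is *central* if $e_Y(a)T=a(T)e_X(a)$ for all $a$. Write $\operatorname{Hom}_c(X,Y)$ for the space of these. Central intertwiners are closed under composition, adjoints and tensor products.

The *loop action* on $\operatorname{Hom}(X,Y)$ is
$$T\cdot a=d_a\,\phi_a\big(e_Y(a)\,T\,e_X(a)^*\big).\tag{4}$$
By (1) and (3), it is additive in $a$ and satisfies $(T\cdot a)\cdot b=T\cdot(ab)$. So it is a right action of $K(\mathcal F)$. By (1),
$$(ST)\cdot a=S(T\cdot a)\ \text{ if $S$ is central},\qquad(ST)\cdot a=(S\cdot a)T\ \text{ if $T$ is central}.\tag{5}$$
When $X=Y$, (1) and (2) give
$$\phi_X(T\cdot a)=d_a\phi_{aX}\big(e_X(a)Te_X(a)^*\big)=d_a\phi_{Xa}(T)=d_a\phi_X(T).\tag{6}$$

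**Lemma 1.** *$T$ is central if and only if $T\cdot a=d_aT$ for all $a$. In particular, $T\cdot\omega_{\mathcal F}$ is always central.*

*Proof.* The vectors $a(T)$ and $e_Y(a)Te_X(a)^*$ both have norm $\|T\|$, and their inner product is $(T|T\cdot a)/d_a$. So they are equal if $T\cdot a=d_aT$. The converse follows from (4). ∎

Let $\mathcal A$ be a system on the same factor or on a subfactor. A *family* indexed by $\mathcal A$ consists of endomorphisms $X_x$, for $x\in\mathcal A$, with half-braidings over $\mathcal F$, such that
$$X_{\mathrm{id}}=\mathrm{id},\qquad X_{xx'}=X_xX_{x'},\qquad d(X_x)=d_x,\qquad\operatorname{Hom}(x,x')\subset\operatorname{Hom}_c(X_x,X_{x'}).$$
The first two equalities include the half-braidings. Direct sums and standard conjugates in $\mathcal A$ then carry over to the family by means of central isometries. Hence additivity and Frobenius reciprocity hold for $\operatorname{Hom}_c$.

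Call two families $(X_x)$ and $(Y_y)$ *transversal* if $\operatorname{Hom}_c(X_x,Y_y)=0$ for every pair of irreducible labels $p=(x,y)\ne(\mathrm{id},\mathrm{id})$. For each pair $p$ of irreducible labels, put
$$n_p=\langle X_x,Y_y\rangle,\qquad c_p=d_xd_y/w_{\mathcal F}.$$
Choose an orthonormal basis $(T_i)$ of $\operatorname{Hom}(X_x,Y_y)$ and write $T_i\cdot a=\sum_j\pi_p(a)_{ij}T_j$. This defines an algebra homomorphism
$$\pi=\bigoplus_p\pi_p:\ K(\mathcal F)\longrightarrow\bigoplus_p\operatorname{Mat}(n_p).$$

**Proposition 2.** *For transversal families, $\sum_pc_pn_p\le1$. If equality holds, then $\pi$ is a $*$-isomorphism.*

*Proof.* Put $W=Y_yX_{\bar x}$ and $u_i=T_i\bar r_x\in\operatorname{Hom}(\mathrm{id},W)$. Use primes for a second pair $p'$. Frobenius reciprocity and transversality give
$$\dim\operatorname{Hom}_c(W',W)=\dim\operatorname{Hom}_c(X_{\bar x'x},Y_{\bar y'y})=\langle\bar x'x,\mathrm{id}\rangle\langle\bar y'y,\mathrm{id}\rangle=\delta_{pp'}.\tag{7}$$

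By (2), $u_i^*u_j=\delta_{ij}$. Regarding $T_i$ as an element of $\operatorname{Hom}(X_xX_{\bar x},W)$ does not change (4), because $Y_y(e)T_iX_x(e)^*=T_i$ for every unitary $e$. Since $\bar r_x$ is central, (5) gives $u_i\cdot a=(T_i\cdot a)\bar r_x$.

For irreducible $a$, the intertwiner $a(u_j^*)e_W(a)u_i\in\operatorname{Hom}(a,a)$ is a scalar, so it is fixed by $\phi_a$. Therefore
$$\pi_p(a)_{ij}=u_j^*(u_i\cdot a)=d_a\,a(u_j^*)e_W(a)u_i .$$
Multiply this by the adjoint of the corresponding formula for $p'$, and apply $\phi_a$:
$$\pi_p(a)_{ij}\,\overline{\pi_{p'}(a)_{kl}}=d_a\,u_j^*\big((u_iu_k'^*)\cdot a\big)u_l'.\tag{8}$$

By Lemma 1 and (7), $(u_iu_k'^*)\cdot\omega_{\mathcal F}$ is zero if $p\ne p'$, and is a scalar if $p=p'$. By (6) and (2), that scalar is $\phi_W(u_iu_k^*)=\delta_{ik}/(d_xd_y)$. Summing (8) over $a\in\operatorname{Irr}\mathcal F$ thus gives the orthogonality relation
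$$c_p\sum_a\pi_p(a)_{ij}\,\overline{\pi_{p'}(a)_{kl}}=\delta_{pp'}\delta_{ik}\delta_{jl}.$$
In other words, $\pi$ sends the elements
$$E^p_{ij}=c_p\sum_a\overline{\pi_p(a)_{ij}}\;a\tag{9}$$
to the standard matrix units. In particular $\pi$ is onto.

We have $\langle E^p_{ij},f\rangle=c_p\pi_p(f)_{ij}$ for all $f\in K(\mathcal F)$. So the $E^p_{ij}$ are orthogonal, $\|E^p_{ij}\|^2=c_p$, and $\langle E^p_{ii},1\rangle=c_p$. Hence
$$0\le\Big\|1-\sum_{p,i}E^p_{ii}\Big\|^2=1-\sum_pc_pn_p .$$

Suppose equality holds. Then $1=\sum E^p_{ii}$, so
$$\langle1,f\rangle=\sum_pc_p\operatorname{Tr}\pi_p(f).\tag{10}$$
If $\pi(f)=0$, then $\langle a,f\rangle=\langle1,f\bar a\rangle=0$ for every $a$, so $f=0$. Thus $\pi$ is an isomorphism and the $E^p_{ij}$ are matrix units.

These matrix units form an orthogonal basis whose norms depend only on $p$. So the left multiplications by $E^p_{ij}$ and $E^p_{ji}$ are adjoint. This means that $(E^p_{ij})^*=E^p_{ji}$. ∎

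## 5. Three transversal pairs

We first recall the usual half-braidings of $\alpha$-induction, with a proof. Until Lemma 3, labels may be reducible. We use the fact that a natural family of intertwiners extends uniquely to direct sums and summands, preserving unitarity and identities between natural families.

**The families $\alpha^\pm$.** Fix a sign and suppress it. A *word* is a composable product of $\iota$, $\bar\iota$ and elements of $\mathcal C$. A word $a$ restricts on $N$ to an endomorphism $a_0\in\mathcal C$. Put
$$e_\lambda(a)=\varepsilon(\lambda,a_0).$$
This is multiplicative in $a$. It lies in $\operatorname{Hom}(\alpha_\lambda a,a\alpha_\lambda)$, where $\alpha_\lambda$ is read as $\lambda$ on $N$. Indeed, this holds for single letters by the definition of $\alpha_\lambda$ and the identity $\alpha_\lambda\iota=\iota\lambda$.

For words $a,b$ and $t\in\operatorname{Hom}(a,b)$, we have $\bar\iota(t)\in\operatorname{Hom}(\theta a_0,\theta b_0)$. Hence
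$$\bar\iota\big(te_\lambda(a)\big)\varepsilon(\lambda,\theta)=\bar\iota(t)\varepsilon(\lambda,\theta a_0)=\varepsilon(\lambda,\theta b_0)\lambda(\bar\iota(t))=\bar\iota\big(e_\lambda(b)\alpha_\lambda(t)\big)\varepsilon(\lambda,\theta).$$
So $e_\lambda$ is natural, and it extends to sums and summands of words, satisfying (3). Because $\varepsilon$ is natural and multiplicative in its first variable, the $\alpha^\pm_\lambda$ with half-braidings $e^\pm_\lambda$ form two families over $\mathcal D$.

**The relative braiding.** For $\beta\in\mathcal D$ we have $e^\pm_\lambda(\beta)=e^\pm_\lambda(\beta\iota)$, since $e^\pm_\lambda(\iota)=1$. Hence
$$e^\pm_\lambda(\alpha^+_\mu)=e^\pm_\lambda(\alpha^-_\mu)=\varepsilon^\pm(\lambda,\mu).$$
In particular $\varepsilon(\lambda,\mu)=e^+_\lambda(\alpha^-_\mu)=e^-_\mu(\alpha^+_\lambda)^*$ is natural in both $\alpha^+_\lambda$ and $\alpha^-_\mu$. It therefore extends to unitaries
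$$\varepsilon(\beta,\gamma)\in\operatorname{Hom}(\beta\gamma,\gamma\beta),\qquad\beta\in\mathcal D^+,\ \gamma\in\mathcal D^-,$$
natural and multiplicative in both variables. By uniqueness of the extension,
$$\varepsilon(\alpha^+_\lambda,\gamma)=e^+_\lambda(\gamma),\qquad\varepsilon(\beta,\alpha^-_\mu)=e^-_\mu(\beta)^*.$$
This is the relative braiding of [BE1]. Its restriction to $\mathcal D^0$ is the braiding in the theorem.

Each $\tau\in\mathcal D^0$ thus has the half-braiding $\varepsilon(\cdot,\tau)^*$ over $\mathcal D^+$, and the half-braiding $\varepsilon(\tau,\cdot)$ over $\mathcal D^-$. We obtain three pairs of families:

| $\mathcal F$ | $X$ | $Y$ | $\dim\operatorname{Hom}(X,Y)$ |
|---|---|---|---|
| $\mathcal D^+$ | $\alpha^+_\lambda$ | $\tau$ | $b^+_{\tau\lambda}$ |
| $\mathcal D^-$ | $\tau$ | $\alpha^-_\mu$ | $b^-_{\tau\mu}$ |
| $\mathcal D$ | $\alpha^+_\lambda$ | $\alpha^-_\mu$ | $Z_{\lambda\mu}$ |

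In each row, by construction,
$$e_{X_x}(X_z)=\varepsilon(x,z),\qquad e_{Y_y}(Y_z)=\varepsilon(z,y)^*,\qquad e_{Y_y}(X_x)=e_{X_x}(Y_y)^*.$$

**Lemma 3.** *In each row, for irreducible labels, $X_z$ acts on $\operatorname{Hom}(X_x,Y_y)$ as the scalar $\chi_x(z)$, and $Y_z$ acts as $\chi_y(z)$. Each of the three pairs is transversal.*

*Proof.* Write $X=X_x$ and $Y=Y_y$, and let $T\in\operatorname{Hom}(X,Y)$. If $a$ belongs to either family, naturality gives $Te_a(X)=e_a(Y)a(T)$.

For $a=X_z$ we have $e_Y(a)=e_a(Y)^*$, so
$$e_Y(a)Te_X(a)^*=a(T)\,e_a(X)^*e_X(a)^*=a(T)\big(\varepsilon(x,z)\varepsilon(z,x)\big)^*.$$
For $a=Y_z$ we have $e_X(a)^*=e_a(X)$, so
$$e_Y(a)Te_X(a)^*=e_Y(a)e_a(Y)\,a(T)=\big(\varepsilon(y,z)\varepsilon(z,y)\big)^*a(T).$$
Applying $d_a\phi_a$ proves the first claim.

Now let $T\ne0$ be central, and let $\lambda$ be any one of the labels $x,y$ that comes from $\mathcal C$. By Lemma 1, $\chi_\lambda(\nu)=d_\nu$ for all $\nu$. So the unitary $m=\varepsilon(\lambda,\nu)\varepsilon(\nu,\lambda)$ satisfies $(1|m)=1$, which forces $m=1$. Non-degeneracy gives $\lambda=\mathrm{id}$.

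This settles the third row. In the other rows, $T$ is now a non-zero intertwiner between $\mathrm{id}$ and $\tau$, so $\tau=\mathrm{id}$ as well. ∎

## 6. Proof of the theorem

**Two counting identities.** Put $\Omega=\sum_{a\in\mathcal M}d_aa$. Frobenius reciprocity gives
$$w\,\iota\,\omega_{\mathcal C}=d_\iota\Omega=w_{\mathcal D}\,\omega_{\mathcal D}\,\iota .$$
Taking dimensions, $w=d(\Omega)=w_{\mathcal D}$.

Next write $\omega_\pm=\omega_{\mathcal D^\pm}$. We claim that
$$\frac1w\sum_\lambda d_\lambda\alpha^\pm_\lambda=\omega_\pm.\tag{11}$$
The left side $f$ is the image of $\omega_{\mathcal C}$ under a homomorphism, so $f^2=f$. Also $d(f)=1$, so $f\omega_\pm=\omega_\pm$. All coefficients of $f$ in $K^\pm$ are strictly positive, so multiplication by $f$ is a strictly positive matrix. It fixes the positive vectors $f$ and $\omega_\pm$. By Perron–Frobenius they are proportional, and $d$ takes the value $1$ on both. This proves (11).

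**The two inequalities.** Let $B_+,B_-,B$ be the sums $\sum_pc_pn_p$ for the three rows of the table. By Proposition 2 and Lemma 3, each is at most $1$. By (11),
$$B_\pm=\frac1{w_\pm}\sum_{\tau,\lambda}d_\tau d_\lambda b^\pm_{\tau\lambda}=\frac{ww_0}{w_\pm^2},\qquad B=\frac1w\sum_{\lambda,\mu}d_\lambda d_\mu Z_{\lambda\mu}=w\langle\omega_+,\omega_-\rangle=\frac{ww_0}{w_+w_-}.$$
On the other hand, Cauchy–Schwarz gives $|d(f)|^2\le w\|f\|^2$ for every $f\in K$. Since $\omega_\pm$ are projections,
$$1=d(\omega_+\omega_-)^2\le w\|\omega_+\omega_-\|^2=w\langle\omega_+,\omega_-\rangle=B.$$
Therefore
$$\boxed{\,1\le B^2=B_+B_-\le1\,}$$
and $B_+=B_-=B=1$.

**Part (a).** Proposition 2 now gives all three $*$-isomorphisms, with the explicit matrix units (9). It remains to compare them.

Choose orthonormal bases $(T_i)$ of $\operatorname{Hom}(\alpha^+_\lambda,\tau)$ and $(S_k)$ of $\operatorname{Hom}(\tau,\alpha^-_\mu)$. As $\tau$ and $k$ vary, the $S_k$ are isometries with orthogonal ranges. So the $Z_{\lambda\mu}$ products $S_kT_i$ form an orthonormal basis of $\operatorname{Hom}(\alpha^+_\lambda,\alpha^-_\mu)$. Use this basis for $K$. The completeness relation is then the equality $1=\sum E^p_{ii}$ from Proposition 2.

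By naturality of the relative braiding, $S_k$ is central over $\mathcal D^+$ and $T_i$ is central over $\mathcal D^-$. So (5) gives
$$(S_kT_i)\cdot\beta=S_k(T_i\cdot\beta)\quad(\beta\in\mathcal D^+),\qquad(S_kT_i)\cdot\gamma=(S_k\cdot\gamma)T_i\quad(\gamma\in\mathcal D^-).$$
Thus $K^+$ acts only on the index $i$, and $K^-$ only on the index $k$. Since $K$ acts faithfully, their matrix units are the stated partial sums.

**Part (b).** The equalities $B_\pm=1$ say that $w_+^2=w_-^2=ww_0$.

Suppose that $\sigma$ has trivial monodromy with all of $\mathcal D^0$. Then $\chi_\tau(\sigma)=d_\sigma$ for every $\tau$. By Lemma 3, $\sigma$ equals $d_\sigma$ in every block of $K^+$. So $\sigma=d_\sigma1$ in $K^+$, which forces $\sigma=\mathrm{id}$.

**Part (c), first two rows.** By Lemma 3, $\sigma\alpha^\pm_\nu$ is the scalar $\chi_\tau(\sigma)\chi_\lambda(\nu)$ in the block $(\tau,\lambda)$ of $K^\pm$. That block has dimension $(b^\pm_{\tau\lambda})^2$. Likewise $\alpha^+_\nu\alpha^-_\rho$ is the scalar $\chi_\lambda(\nu)\chi_\mu(\rho)$ in the block $(\lambda,\mu)$ of $K$, which has dimension $Z_{\lambda\mu}^2$.

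## 7. The last row of (c)

Put $H_{\lambda\mu}=\operatorname{Hom}(\alpha^+_\lambda,\alpha^-_\mu)$. In §5 the unitaries $e^\pm_\lambda(a)$ were constructed also for morphisms $a$ between $N$ and $M$, in either direction, with $\alpha^\pm_\lambda$ read as $\lambda$ on $N$. So (4) defines $T\cdot a$ for such $a$. The computations giving the action rule, (5), (6) and (8) never use that the source and target of $a$ agree.

For $a\in\mathcal M$ and $T\in H_{\lambda\mu}$, the element $T\cdot a$ lies in $\operatorname{Hom}(\lambda,\mu)=\delta_{\lambda\mu}\mathbb C$. We obtain a map of left $K$-modules
$$\Psi:\mathbb C\mathcal M\longrightarrow\bigoplus_\lambda H_{\lambda\lambda}^*,\qquad\Psi(v)(T)=T\cdot v .$$
By Lemma 3, $\alpha^\pm_\nu$ acts on $H^*_{\lambda\lambda}$ as $\chi_\lambda(\nu)$. So it suffices to show that $\Psi$ is bijective.

*Injectivity.* Suppose $\Psi(v)=0$, and let $a\in\mathcal M$. Then $T\cdot(v\bar a)=(T\cdot v)\cdot\bar a=0$ for every $T$ in every $H_{\lambda\mu}$. By (a), $v\bar a=0$ in $K$. Hence $\langle a,v\rangle=\langle1,v\bar a\rangle=0$.

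*Surjectivity.* Let $T\in H_{\lambda\lambda}$ and $T'\in H_{\mu\mu}$. Put $u=T\bar r_\lambda$, $u'=T'\bar r_\mu$ and
$$C=(uu'^*)\cdot\Omega\in\operatorname{Hom}(\mu\bar\mu,\lambda\bar\lambda).$$
Since $\Omega\nu=d_\nu\Omega$, Lemma 1 shows that $C$ is central over $\mathcal C$. The two families restricted to $N$ are transversal, by Lemma 3 for the inclusion $N\subset N$. So (7) shows that $C=0$ if $\lambda\ne\mu$, and that $C$ is a scalar otherwise. By (6) and (2), that scalar is $w(T'|T)/d_\lambda^2$.

Now sum (8) over $a\in\mathcal M$, with $u,u',\bar r_\lambda,\bar r_\mu$ in place of $u_i,u'_k,u_j,u'_l$:
$$\sum_{a\in\mathcal M}(T\cdot a)\,\overline{(T'\cdot a)}=\bar r_\lambda^*C\bar r_\mu=\delta_{\lambda\mu}\frac w{d_\lambda^2}(T'|T).$$
As $T$ runs over orthonormal bases of the $H_{\lambda\lambda}$, the functions $a\mapsto T\cdot a$ are therefore linearly independent. So $\Psi$ is onto. This completes the proof of the theorem. ∎

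## 8. Remarks

**Dictionary with [BEK2].** That paper works in the horizontal centre $\mathcal Z_h$ of the double triangle algebra, with the vertical product. In its notation, $\beta\mapsto e_\beta/d_\beta$ identifies $K$, $K^\pm$ and $1$ with $\mathcal Z_h$, $\mathcal Z_h^\pm$ and $e_0$ [BEK1, Theorem 4.4]. This identification is needed only to translate the statement.

The inner loops of the vectors $\omega^{\tau,\lambda,\pm}$ in [BEK2] are intertwiners spanning our two chiral Hom spaces. The diagram there for $E^{jl}_{\tau\lambda\mu;ik}$ is a ring made from $S_kT_i$ and $(S_lT_j)^*$. Its coefficient at $\beta$ is a matrix coefficient of the loop action, as in (9). So the matrix units and projectors of [BEK2] are ours, up to the orientation convention $\beta\leftrightarrow\bar\beta$, which affects none of the assertions.

**Former inputs become consequences.** Equality in Cauchy–Schwarz gives $\omega_+\omega_-=\omega_{\mathcal D}$. This is the generating property of $\alpha$-induction [BEK1, Theorem 5.10].

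Put $S_{\lambda\nu}=d_\lambda\chi_\lambda(\nu)/\sqrt w$. Formula (10) for $f=(\alpha^+_\nu)^*\alpha^-_\rho$ reads $Z=S^*ZS$. For $M=N$ this is the unitarity of $S$, and so in general it gives $SZ=ZS$.
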